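\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\W}{\wedge}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\numberwithin{equation}{section}

\title{Sphere theorems for definite connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C07, 53C28, 53D45}
\keywords{Definite connection, twistor space, stable 3-form, uniruled manifold}

\begin{document}
\begin{abstract}
We study closed 4-manifolds carrying a positive definite $\mathrm{SO}(3)$-connection. Fine and Panov conjectured that only $S^4$ and $\CPb$ occur. We show that if the curvature is pointwise quarter-pinched, then the manifold is homeomorphic to $S^4$ or to a connected sum of at most three copies of $\CPb$. Without any pinching, we prove the conjecture up to homeomorphism when the twistor space is strongly uniruled. This last condition turns out to be equivalent to the reducibility of the connection along a single immersed 2-sphere of nonpositive normal Euler number. The general conjecture remains open.
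\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the topology of closed 4-manifolds admitting a definite connection of positive type.

An $\mathrm{SO}(3)$-connection over a 4-manifold $M$ is \emph{definite} if its curvature vanishes on no tangent 2-plane. Such connections are fat in the sense of Weinstein \cite{We},and they induce a symplectic form $\omega$ on the associated 2-sphere bundle $Z$, the \emph{twistor space} (see also \cite{Re}). By \cite{FP1}, they come in two types. In the negative case $c_1(Z)=0$, and real and complex hyperbolic manifolds provide examples. In the positive case $c_1(Z)$ is a positive multiple of $[\omega]$, and the known closed examples are $S^4$ and $\CPb$.

Fine and Panov conjectured that there are no other closed manifolds in the positive case \cite{FP1,FKP}. This would be a gauge-theoretic sphere theorem extending Hitchin's classification of anti-self-dual Einstein metrics with positive scalar curvature \cite{Hi1}. It is also a test case for the existence of non-K\"ahler monotone symplectic 6-manifolds.

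The conjecture holds for circle-invariant connections \cite{FP2} and for the critical points of the action studied in \cite{FKP}. For the Levi-Civita connection on $\Lambda^+$ of a metric with $W^++\frac{s}{12}>0$, the Bochner formula leads to $M$ being homeomorphic to $\#k\CPb$, $0\le k\le3$ \cite{FP1}. For an arbitrary definite connection, the only restriction known to us is the inequality $2\chi(M)+3\,\mathrm{sign}(M)>0$.

Podest\`a and Raffero \cite{PR} describe the twistor spaces of $\mathbb{RH}^4$ and $\mathbb{CH}^2$ by means of $\omega$ and a closed stable 3-form $\psi$. The almost complex structure is recovered from $\psi$, and the torsion from the differential of the dual form $\widehat\psi$. A closed stable form of this kind exists for every definite connection, with no symmetry assumption.

We first integrate an analogue of $d\widehat\psi$. If the singular values of the curvature satisfy the triangle inequalities, as happens under quarter-pinching, we obtain that $M$ is homeomorphic to $\#k\CPb$ with $k\le3$, and to $S^4$ when it is spin (Theorem \ref{thmA}). The connection need not come from a metric, and no derivative of the curvature is controlled.

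We then drop the pinching and study holomorphic spheres for an almost complex structure related to $\psi$. In Theorem \ref{thmB}, we prove that $Z$ is strongly uniruled if and only if the connection is reducible along one immersed sphere with nonpositive normal Euler number, and that $M$ is then homeomorphic to $S^4$ or $\CPb$.

These results fall short of the full conjecture in two ways. We do not prove that $Z$ is always strongly uniruled, and we do not determine the smooth structure of $M$.

\begin{notation}
$M$ is a closed connected 4-manifold. Cohomology has rational coefficients unless stated otherwise, and $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$.
\end{notation}

\section{Preliminaries}
\subsection{Definite connections}
We recall some facts from \cite{FP1}. Let $E\to M$ be an oriented Euclidean bundle of rank three with a metric connection $\nabla$. We write its curvature as $d^\nabla\nabla u=u\times\Phi$, where $\Phi\in\Omega^2(M,E)$ and $d^\nabla\Phi=0$, and we let $\Phi_x=\langle\Phi,x\rangle$ for $x\in E$.

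The connection is definite if and only if $\Phi_x\W\Phi_x\neq0$ for all $x\ne0$. These 4-forms orient $M$, and the forms $\Phi_x$ span $\Lambda^+$ for a unique conformal class. Fix a metric in this class. By the singular value decomposition, at each point there are oriented orthonormal frames of $E$ and $T^*M$ in which
\begin{equation}\label{normal}
\Phi_i=\varepsilon\lambda_i\Sigma_i,\qquad \Sigma_i=e^0\W e^i+e^j\W e^k,\qquad\lambda_i>0,
\end{equation}
where $\varepsilon=\pm1$ is constant on $M$.

\begin{definition}
A definite connection is \emph{positive} if $\varepsilon=1$. It is \emph{pinched} if $\lambda_i\le\lambda_j+\lambda_k$ for $i=1,2,3$ at every point.
\end{definition}

In particular, $\nabla$ is pinched if it is \emph{quarter-pinched}, i.e., if $\Phi_x\W\Phi_x\ge\frac14\,\Phi_y\W\Phi_y$ for all unit vectors $x,y$ in the same fibre. Since $E\cong\Lambda^+$, we have $w_2(E)=w_2(M)$ and
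\begin{equation}\label{p}
p:=\frac1{4\pi^2}\int_M\sum_i\Phi_i\W\Phi_i=p_1(E)[M]=4-4b_1+5b^+-b^->0 .
\end{equation}

\subsection{The twistor space and its stable 3-form}
Let $\pi:Z\to M$ be the unit sphere bundle of $E$, and let $x$ be the tautological section of $\pi^*E$. The 1-form $\theta=\nabla x$ takes values in $V=x^\perp$. It identifies $V$ with the vertical bundle, and its kernel is the horizontal bundle $H$. We denote the induced connection on $V$ by $\nabla$ again, and its exterior derivative by $d^V$. Then
\begin{equation}\label{structure}
d^V\theta=\sigma,\qquad \sigma:=x\times\Phi\in\Gamma(\Lambda^2H^*\otimes V).
\end{equation}
Let $\omega_V(X,Y)=\langle x,\theta X\times\theta Y\rangle$. From \eqref{structure} and the Bianchi identity, we get
\[
\psi:=d\Phi_x=\langle\theta\W\Phi\rangle=-d\omega_V .
\]
Thus $\omega=\omega_V+\Phi_x$ is symplectic. By the Gauss equation, $[\omega]=2\pi h$, where $h$ is the Euler class of $V$.

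\begin{lemma}\label{J}
If $\nabla$ is positive, there is an almost complex structure $J$ on $Z$ which is tamed by $\omega$, preserves $V$ and $H$, and makes $\sigma:\Lambda^2_{\mathbb C}H\to V$ a complex linear isomorphism.
\end{lemma}
\begin{proof}
Choose an oriented basis $y_1,y_2$ of $V_x$ for which $\Omega=\Phi_{y_1}+i\Phi_{y_2}$ satisfies $\Omega\W\Omega=0$. The form $\Omega$ is unique up to a complex factor and $\Omega\W\overline\Omega>0$. Hence it has type $(2,0)$ for a unique complex structure on $H_x$. Since $\varepsilon=1$, in a suitable coframe $\Omega=c(\Sigma_2+i\Sigma_3)$ and $\Phi_x=a\Sigma_1+\mathrm{Re}(b\Omega)$, with $a,c>0$. Therefore $\Phi_x$ tames this complex structure.

On $V_x$ we use the complex coordinate $w(v)=\langle v,x\times y_1\rangle+i\langle v,x\times y_2\rangle$. It preserves the orientation, and $w\circ\sigma=\Omega$. As $V$ and $H$ are $\omega$-orthogonal, the lemma follows.
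\end{proof}

In these terms, $\psi$ is a multiple of $\mathrm{Im}\big(\overline{w(\theta)}\W\Omega\big)$. So $\psi$ is stable in the sense of \cite{Hi2}, and $J$ is its almost complex structure with the sign reversed along $V$. Lemma \ref{J} gives $c_1(Z)=2h$. For $\varepsilon=-1$ the same computation gives $c_1(Z)=0$, so our sign convention agrees with \cite{FP1}.

We omit $\pi^*$ from the notation for cohomology classes. As $\pi^*E=\mathbb R\oplus V$, we have $H^*(Z)=H^*(M)\oplus hH^*(M)$, $h^2=p_1(E)$ and $h\equiv w_2(M)$ mod $2$. In particular, for $\alpha\in H^2(M)$,
\begin{equation}\label{ring}
\int_Zh^3=2p,\qquad \int_Zh\alpha^2=2\,\alpha\cdot\alpha,\qquad h^2\alpha=\alpha^3=0 .
\end{equation}

\section{Positive definite connections with pinched curvature}
The connection $\nabla$ is in general different from the Levi-Civita connection of $\Lambda^+$, and the difference enters the usual Weitzenb\"ock formula. We use instead the 3-form $\langle(x\times\nabla x)\W\Phi\rangle$ on the total space of $E$. When the $\lambda_i$ are equal, its restriction to $Z$ is $\pm\widehat\psi$.

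\begin{proposition}\label{bochner}
Let $\nabla$ be positive and pinched, and let $u$ be a local section of $E$ such that $d\Phi_u=0$. Then $\gamma=\langle(u\times\nabla u)\W\Phi\rangle$ satisfies
\[
d\gamma\le-4\,(\min_i\lambda_i^2)\,|u|^2\,\vol .
\]
\end{proposition}
\begin{proof}
Let $u_i$ and $a_i$ be the components of $u$ and $\nabla u$ in a frame as in \eqref{normal}. The Bianchi identity gives
\begin{equation}\label{dgamma}
\begin{split}
d\gamma&=\langle(\nabla u\times\nabla u)\W\Phi\rangle+\langle(u\times(u\times\Phi))\W\Phi\rangle\\
&=2\sum_i\lambda_i\,a_j\W a_k\W\Sigma_i-2\sum_iu_i^2(\lambda_j^2+\lambda_k^2)\,\vol .
\end{split}
\end{equation}
The formula $a\W b\W\Sigma_i=\langle J_ia,b\rangle\vol$ defines orthogonal complex structures $J_i$ on $T^*M$ with $J_iJ_j=J_k$. Put $b_i=\lambda_iJ_ia_i$. The equation $0=d\Phi_u=\sum a_i\W\Phi_i$ becomes $b_1+b_2+b_3=0$, while
\[
\sum_i\lambda_i\,a_j\W a_k\W\Sigma_i=\frac1{\lambda_1\lambda_2\lambda_3}\sum_i\lambda_i^2\langle b_j,b_k\rangle\,\vol .
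\]
By the pinching, there are points $P_1,P_2,P_3\in\mathbb R^2$ with $|P_j-P_k|=\lambda_i$. As in Schoenberg's criterion for Euclidean distances \cite{Sc}, the relation $\sum b_i=0$ implies
\[
\sum_i\lambda_i^2\langle b_j,b_k\rangle=\frac12\sum_{m,n=1}^3|P_m-P_n|^2\langle b_m,b_n\rangle=-\Big|\sum_mb_m\otimes P_m\Big|^2\le0 .
\]
The claim now follows from \eqref{dgamma}.
\end{proof}

\begin{theorem}\label{thmA}
Suppose that $M$ carries a pinched positive definite connection. Then $M$ is homeomorphic to $\#k\CPb$, where $k=4-p\in\{0,1,2,3\}$. If the connection lifts to $\mathrm{SU}(2)$, then $M$ is homeomorphic to $S^4$.
\end{theorem}
\begin{proof}
Every harmonic self-dual form is a closed form $\Phi_u$. By Proposition \ref{bochner} and Stokes' theorem, it vanishes. Thus $b^+=0$, and \eqref{p} gives $b_1=0$ and $b^-=4-p\le3$. Consequently, the elliptic complex $\Omega^0\to\Omega^1\to\Omega^+$ has index $1-b_1+b^+=1$.

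Now lift all data to the universal cover $\widetilde M$, and let $\Phi_u$ be an $L^2$ harmonic self-dual form on it. This form is closed, and its Levi-Civita derivative is in $L^2$ because the curvature is bounded. The isomorphism $E\cong\Lambda^+$, its inverse, and the difference of the two connections are all pulled back from $M$, so $u$ and $\nabla u$ are in $L^2$. Hence $\gamma$ and $d\gamma$ are integrable, and $\int d\gamma=0$ by \cite{Ga}. Proposition \ref{bochner} then gives $u=0$.

Atiyah's $L^2$-index theorem \cite{At} now reads $b_0^{(2)}-b_1^{(2)}=1$. Since $b_0^{(2)}=1/|\pi_1(M)|$, which is zero for an infinite group, $M$ is simply connected. Its intersection form is negative definite of rank at most three, hence diagonal, and the first assertion follows from Freedman's theorem \cite{Fr}. If $w_2(E)=0$, the form is even and $k=0$.
\end{proof}

\section{Uniruled twistor spaces}
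In this section, $\nabla$ is an arbitrary positive definite connection. We first review the Gromov--Witten invariants of $Z$. We then relate them to horizontal spheres, and finally we determine $M$.

\subsection{Gromov--Witten invariants}
As $(Z,\omega)$ is monotone, its genus zero invariants $\langle a_1,\dots,a_m\rangle_A$ count simple spheres for a generic tame almost complex structure \cite[Ch.~7]{MS}. We call $d=h(A)$ the \emph{degree} of $A\in H_2(Z;\mathbb Z)$. For $A\ne0$, the invariant vanishes unless $d\ge1$, $\sum|a_i|=4d+2m$, and $|a_i|\ge2$ for all $i$. We shall use the divisor axiom and the associativity of the quantum product $*$ over the group ring $\mathbb Q[H_2(Z;\mathbb Z)]$ \cite[Ch.~11]{MS}.

Following \cite{Mc}, we say that $Z$ is \emph{strongly uniruled} if $\langle\pt,a,b\rangle_A\ne0$ for some $a,b$ and some $A\ne0$. For classes $A$ of degree one and $B$ of degree two, we let
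\[
n_A=\langle\pt\rangle_A,\qquad N_B=\langle\pt,\pt\rangle_B .
\]
For every $\gamma\in H^2(Z)$, the divisor axiom gives
\begin{equation}\label{ptstar}
\pt*\gamma=\sum_A\gamma(A)\,n_A\,q^A\,\PD(A)+c(\gamma),\qquad c(\gamma):=\sum_B\gamma(B)N_B\,q^B .
\end{equation}

\begin{lemma}\label{reduction}
$Z$ is strongly uniruled if and only if some $n_A$ or some $N_B$ is nonzero. If all $n_A$ vanish and some $N_B$ does not, then $b_2(M)=0$ and $p=4$.
\end{lemma}
\begin{proof}
One implication follows from the divisor axiom. Conversely, let all $n_A$ and $N_B$ vanish. Then $\pt*a=0$ for $|a|=1,2$. A class $a$ with $|a|\ge4$ can be written as $ha'$. The difference $h*a'-a$ has cohomological degree $|a|-4\le2$, and for $|a|=4$ it vanishes, its coefficients being multiples of the $n_A$. So $\pt*a=(\pt*h)*a'=0$. The remaining invariants $\langle\pt,a,b\rangle_A$ have $|a|=|b|=3$, and they vanish for dimensional reasons.

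If only the $n_A$ vanish, the identity $(\pt*h)*\alpha=(\pt*\alpha)*h$ reads $c(h)\alpha=c(\alpha)h$ for $\alpha\in H^2(M)$. When $c(h)\ne0$, this forces $\alpha=0$. Then $p=4$ by \eqref{p}.
\end{proof}

The next argument is the symplectic form of a familiar one for rationally connected varieties (cf.~\cite{Ca}).

\begin{lemma}\label{finite}
If some $N_B\neq0$, then $\pi_1(Z)=\pi_1(M)$ is finite, and the universal cover $\widetilde Z$ is strongly uniruled.
\end{lemma}
\begin{proof}
For generic data, evaluation of the simple spheres of class $B$ through a point $z$ is a 6-dimensional pseudocycle of degree $N_B$. Lift these spheres to $\widetilde Z$ through a fixed point over $z$. By Gromov compactness, the lifts stay in a compact set, and the limit set of their evaluation map lies over that of the original one. So they form a pseudocycle. Its degree $\delta$ is zero if $\widetilde Z$ is noncompact. Counting over all lifts of a generic point of $Z$, we see that $N_B\ne0$ implies $\delta\ne0$. Thus $\widetilde Z$ is compact, and $\delta$ is a sum of its two-point invariants.
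\end{proof}

\subsection{Horizontal spheres}
Let $J$ be as in Lemma \ref{J}. We call a $J$-holomorphic map $u:(S^2,j)\to Z$ a \emph{line} or a \emph{conic} if its degree $d$ is one or two, and \emph{horizontal} if $u^*\theta=0$. For anti-self-dual Einstein metrics, horizontal curves are the Legendrian curves of a holomorphic contact structure (see e.g.~\cite{Br}). Here $J$ is neither integrable nor generic. Nevertheless, their deformations are governed by operators on line bundles, so that the automatic transversality argument of Gromov and Hofer--Lizan--Sikorav \cite{HLS} applies.

We shall use the following standard facts \cite[Ch.~2, 3, App.~A, C]{MS}.
\begin{enumerate}[(a)]
\item A nonzero solution of a real linear Cauchy--Riemann equation on a complex line bundle over $S^2$ has zeros of finite order, and the orders add up to the degree.
\item Let $s$ be a smooth Fredholm section over a separable Banach manifold, and let $e$ be a smooth map from this manifold to $Z$. The points $e(u)$ such that $s(u)=0$ and $de|_{\ker D_us}$ is not onto form a null set. This is Sard's theorem, applied in countably many finite-dimensional reductions for each value of $\dim\ker D_us$.
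\item If all stable $J$-holomorphic maps satisfying given constraints are smooth, simple and nondegenerate, their signed count is unchanged by a small perturbation of $J$. A solution counts positively if its linearized problem can be deformed to a complex linear one through isomorphisms.
\end{enumerate}

For every $J$-holomorphic sphere, $u^*\theta$ is a $(1,0)$-form with values in $u^*V$, and $d^V(u^*\theta)=u^*\sigma=0$ by Lemma \ref{J}. On such forms, $d^V$ is a real linear Cauchy--Riemann operator on a line bundle of degree $d-2$. By (a), \emph{every line is horizontal, and a conic is horizontal as soon as $u^*\theta$ vanishes at one point}.

Let $u$ be horizontal, let $D$ be the linearized Cauchy--Riemann operator at $u$, and write $v=\theta(\xi)$ for $\xi\in\Gamma(u^*TZ)$. By \eqref{structure}, the variation of $u^*\theta$ in the direction $\xi$ is
\[
L\xi=\nabla v+\eta,\qquad \eta:=\sigma(\xi,du\,\cdot)\in\Omega^{1,0}(u^*V).
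\]
For an arbitrary map $u$, we have $\theta(\bar\partial_Ju)=(u^*\theta)^{0,1}$ and $u^*\sigma(X,jX)=-2J\sigma(du\,X,\bar\partial_Ju\,X)$. Linearizing these identities at our horizontal sphere gives
\begin{equation}\label{lin}
\theta(D\xi)=(\nabla v)^{0,1},\qquad d^V(L\xi)(X,jX)=-2J\sigma(du\,X,D\xi\,X).
\end{equation}
Thus, for $\xi\in\ker D$, fact (a) applies both to $v$ and to $L\xi$.

If $u$ is immersed, $\xi\mapsto(v,\eta)$ identifies its normal bundle with $u^*V\oplus(\Lambda^{1,0}\otimes u^*V)$. By \eqref{lin}, up to a complex linear isomorphism of the target, the normal operator is
\begin{equation}\label{DN}
D^N(v,\eta)=\big((\nabla v)^{0,1},\ d^V(\nabla v+\eta)\big).
\end{equation}
It has real index $4d$.

\begin{lemma}\label{positive}
Let $u$ be an immersed horizontal sphere. The operator $D^N$ together with the constraints
\begin{enumerate}[1)]
\item $v(0)$ and $\eta(0)$, if $d=1$,
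\item $v(0)$, $\eta(0)$, $(L\xi)^{1,0}(0)$ and $v(\infty)$, if $d=2$,
\end{enumerate}
is an isomorphism, which can be deformed to a complex linear one through isomorphisms.
\end{lemma}
\begin{proof}
The constrained operator has index zero. On its kernel, $L\xi=0$ by (a). Hence $\nabla v(0)=-\eta(0)=0$, and $v$ has at least $d+1$ zeros counted with order. So $v=0$ and $\eta=0$. Formula \eqref{DN} and this argument make sense for any real connection on the complex line bundle $u^*V$. It is then enough to deform $\nabla$ to a complex connection.
\end{proof}

To deal with branch points, we note the following. If $L\xi=0$ and $v=0$, then $\eta=0$. So $\xi$ is tangent to $u$ wherever $du\ne0$, and by continuity $\xi(0)$ lies in a complex line depending only on $u$. Therefore:
\begin{equation}\label{rank}
\parbox{0.85\textwidth}{on a space of solutions of $L\xi=0$ whose components $v$ span at most two real dimensions, the map $\xi\mapsto\xi(0)$ has rank at most four.}
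\end{equation}

\begin{proposition}\label{lines}
If a class $A$ contains an immersed line, then $n_A>0$. If there is no immersed line, then almost every point of $Z$ lies on no line, and all $n_A$ vanish.
\end{proposition}
\begin{proof}
Let $u$ be a line with $du(t)=0$, and let $\xi\in\ker D$. Then $L\xi=0$ and $\nabla v(t)=-\eta(t)=0$. By (a), $v$ is determined by $v(t)$. From \eqref{rank} and (b), applied to $e(u)=u(0)$, we deduce that the non-immersed lines cover a null set. Spheres of degree one cannot bubble, so the second assertion follows.

By Lemma \ref{positive}, the deformations of an immersed line cover an open set. Choose in it a point lying on no non-immersed line. All lines through this point count positively by Lemma \ref{positive} and (c), so $n_A>0$.
\end{proof}

\begin{proposition}\label{conics}
Assume that there is no immersed line. Then some $N_B$ is nonzero if and only if there is an immersed horizontal conic.
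\end{proposition}
\begin{proof}
Let $z$ be a point lying on no line, and let $B$ have degree two. For a generic $J'$ close to $J$, no sphere of degree one passes through $z$. Hence the $J'$-spheres of class $B$ with a marked point sent to $z$ are simple, and they form a closed oriented 4-manifold $Y$. Let $\rho:U\to Y$ be the universal curve, $\ev:U\to Z$ the evaluation map, $S\subset U$ the marked section, and $\ell\in H^2(Y)$ the Euler class of its normal bundle.

The class $\zeta=\PD[S]-\rho^*\ell$ has fibre degree one and vanishes on $S$. It follows that $\zeta^2=-\rho^*\ell\,\zeta$. Since $\ev$ contracts $S$, we also have $\ev^*\gamma=\gamma(B)\zeta$ for $\gamma\in H^2(Z)$. Integrating $\ev^*h^3$ gives
\begin{equation}\label{NB}
2p\,N_B=8\,\ell^2[Y].
\end{equation}

Given a horizontal conic $\Gamma$, consider the spheres $u$ of class $B$ satisfying
\begin{equation}\label{problem}
u(0)=z,\qquad (u^*\theta)^{1,0}(0)=0,\qquad u(\infty)=\Gamma(w)\ \text{ for some } w\in S^2 .
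\end{equation}
The second condition is the vanishing of a section of a line bundle on $Y$ with Euler class $-\ell$. As $H^4(Z)=hH^2(Z)$, we can write $\ev^*\PD[\Gamma]=\kappa\,\zeta^2$ with $\kappa\in\mathbb Q$, and $\kappa\ne0$ if $b_2(M)=0$. The signed number of solutions $(u,w)$, modulo reparametrization, is therefore
\begin{equation}\label{count}
\big(-\ell\cup\rho_*(\kappa\zeta^2)\big)[Y]=\kappa\,\ell^2[Y].
\end{equation}

We claim that for almost every $z$ all $J$-holomorphic solutions of \eqref{problem} are immersed and count positively. They are horizontal, and an element $\xi$ of the kernel of the linearized problem with $z$ free satisfies $L\xi=0$ and $v(\infty)=0$. If $du(t)=0$ for some $t\ne\infty$, then $\nabla v(t)=0$, and $v$ is determined by $v(t)$. If $du(\infty)=0$, or if the image of $d\Gamma(w)$ lies in that of $du(\infty)$, then $\eta(\infty)=0$. In this case $v$ has a double zero at $\infty$ and is determined by $v(0)$. By \eqref{rank} and (b), none of these cases occurs for almost every $z$. For the remaining solutions, $du(\infty)$ and $d\Gamma(w)$ span $H$, so the last condition in \eqref{problem} linearizes to $v(\infty)=0$. The claim follows from Lemma \ref{positive}.

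Suppose that $N_B\ne0$. Then $\ell^2\ne0$ by \eqref{NB}, so the first two conditions in \eqref{problem} have a solution for $J'$. Letting $J'\to J$, we obtain a horizontal conic $\Gamma$. By Proposition \ref{lines} and Lemma \ref{reduction}, $b_2(M)=0$. Thus \eqref{count} is nonzero, and the claim provides an immersed horizontal conic.

Conversely, let $\Gamma$ be an immersed horizontal conic, of class $B$. By Lemma \ref{positive}, with $0$ and $\infty$ exchanged, the nearby horizontal conics through $\Gamma(\infty)$ form a surface. For a nonzero tangent vector to this surface, $v$ has a zero of order exactly two at $\infty$. So $\eta=-\nabla v$ has a simple zero there, and the tangent line at $\Gamma(\infty)$ varies. Hence some immersed horizontal conic of class $B$ meets $\Gamma$ without being tangent to it. By Lemma \ref{positive}, \eqref{problem} is solvable for all $z$ in an open set. The claim shows that \eqref{count} is positive, and $N_B\ne0$ by \eqref{NB}.
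\end{proof}

\subsection{The classification}
We can now prove our second result.

\begin{theorem}\label{thmB}
Let $(E,\nabla)$ be a positive definite connection over $M$. The following conditions are equivalent:
\begin{enumerate}[1)]
\item $(Z,\omega)$ is strongly uniruled;
\item there is an immersion $f:S^2\to M$ with nonpositive normal Euler number such that $f^*E$ has a nonzero parallel section.
\end{enumerate}
When they hold, $M$ is homeomorphic to $S^4$ or to $\CPb$.
\end{theorem}

\begin{remark}
It follows that condition 2) is preserved along any path of definite connections. For the Levi-Civita connection on $\Lambda^+$, it holds whenever there is a totally geodesic sphere with nonpositive normal Euler number, since the self-dual part of its area form is parallel.
\end{remark}

We need one more lemma.

\begin{lemma}\label{flag}
If some $n_A\ne0$, then $b^+(M)=0$, $b^-(M)=1$ and $p=3$. Moreover, some $N_B$ is nonzero.
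\end{lemma}
\begin{proof}
For a generic almost complex structure, the spheres of class $A$ form a closed 4-manifold $Y_A$. Let $\rho:U_A\to Y_A$ be the universal curve. The map $\ev:U_A\to Z$ has degree $n_A$. If $\gamma\in H^2(Z)$ vanishes on $A$, then $\ev^*\gamma$ is pulled back from $Y_A$, and so $\int_Z\gamma^3=0$.

Let $a=\pi_*A$. Since $a\cdot a\equiv w_2(a)\equiv h(A)=1$ mod $2$, the class $a$ is not torsion. Taking $\gamma=\alpha-\alpha(a)h$ and using \eqref{ring}, we obtain
\[
3\,\alpha\cdot\alpha=-p\,\alpha(a)^2\qquad\text{for all }\alpha\in H^2(M).
\]
So the intersection form has rank one, with a generator $e$ of square $-1$. Moreover $p=3$, and we may assume $e(a)=1$.

Spheres lift to coverings, so every connected finite cover of $M$ also satisfies the hypothesis and has $p=3$. As $p$ is multiplicative, the cover is trivial. Hence $H_1(M;\mathbb Z)=0$ and $H_2(Z;\mathbb Z)\cong\mathbb Z^2$.

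The fibrewise antipodal map $\tau$ is anti-symplectic. Thus $A'=-\tau_*A$ satisfies $n_{A'}=\pm n_A$, with $h(A')=1$ and $e(A')=-1$. By the above, $A$ and $A'$ are the only classes with a nonzero one-point invariant. Let $x_1=\frac12(h+e)$ and $x_2=\frac12(h-e)$ be the basis dual to $A,A'$. From \eqref{ring},
\[
x_1^2+x_2^2=x_1x_2,\qquad \PD(A)=x_2^2,\qquad\PD(A')=x_1^2 .
\]
Suppose that all $N_B$ vanish. By \eqref{ptstar}, the identity $x_2*(x_1*\pt)=x_1*(x_2*\pt)$ becomes $n_Aq^A\,x_2*x_2^2=n_{A'}q^{A'}x_1*x_1^2$. We pair it with $x_2^2$ and take the coefficient of $q^{A+A'}$:
\begin{equation}\label{wdvv}
n_A\langle x_2^2,x_2^2\rangle_{A'}=n_{A'}\langle x_1^2,x_2^2\rangle_A .
\end{equation}
For a class of degree one and $c,c'\in H^4(Z)$, we have $\langle c,c'\rangle=\int_Y\rho_*\ev^*c\cup\rho_*\ev^*c'$. On $U_A$, the class $\ev^*x_2$ is pulled back from $Y_A$, so the right-hand side of \eqref{wdvv} vanishes. On $U_{A'}$, we have $\ev^*x_1=\rho^*y$ for some $y$, and $\rho_*\ev^*x_2^2=\rho_*\ev^*(x_1x_2-x_1^2)=y$. Hence
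\[
\langle x_2^2,x_2^2\rangle_{A'}=\int_{Y_{A'}}y^2=\int_{U_{A'}}\ev^*(x_1^2x_2)=n_{A'} .
\]
So \eqref{wdvv} gives $n_An_{A'}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
An immersion $f$ together with a parallel unit section of $f^*E$ is the same as an immersion $u:S^2\to Z$ with $u^*\theta=0$. By \eqref{structure}, $u^*\sigma=0$. Since $\sigma$ is a complex volume form on $H$, the tangent planes of $u$ are complex lines. So $u$ is $J$-holomorphic after a reparametrization. Its degree is $c_1(u^*H)=2+\nu\ge1$, where $\nu$ is the normal Euler number of $f$. Condition 2) therefore says that there is an immersed line or an immersed horizontal conic. Its equivalence with 1) follows from Lemma \ref{reduction} and Propositions \ref{lines} and \ref{conics}.

Assume 1). By Lemmas \ref{reduction} and \ref{flag}, either $b_2=0$ and $p=4$, or $b^+=0$, $b^-=1$ and $p=3$. In both cases some $N_B\ne0$. By Lemma \ref{finite}, the universal cover of $M$ is closed, and the lifted connection satisfies 1) as well. Thus both $p$ and $|\pi_1(M)|\,p$ belong to $\{3,4\}$, and $M$ is simply connected. Freedman's theorem \cite{Fr} completes the proof.
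\end{proof}

\end{document}
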